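\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HC}{\mathcal{H}_{CK}}
\newcommand{\HN}{\mathcal{H}_{NCK}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theo}{\indent Theorem}
\newtheorem{lemma}[theo]{\indent Lemma}
\newtheorem{prop}[theo]{\indent Proposition}
\newtheorem{defi}[theo]{\indent Definition}

\title{Hopf subalgebras from combinatorial Dyson-Schwinger equations:
a proof by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. A theorem of Foissy lists the formal series $P$ for which the solution of
$X=B^+(P(X))$ generates a Hopf subalgebra of the Hopf algebra of rooted trees, planar or not.
We give a short proof of it. One application of Taylor's formula computes $\Delta(X)$ for an
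arbitrary $P$, and both directions are read from the result. The trees with two and three vertices
force the equation $(1-\alpha\beta h)P'=\alpha P$. This equation is sufficient because a tree with
$n$ vertices has $n-1$ edges.

\tableofcontents

\section*{Introduction}

Rooted trees generate the commutative Hopf algebra $\HC$ of Connes and Kreimer \cite{CK},
and planar rooted trees generate its non commutative analogue $\HN$ \cite{F02,Holtkamp}.
Both carry a grafting operator $B^+$. Given $P=1+p_1h+p_2h^2+\ldots$, the Dyson-Schwinger
equation $X=B^+(P(X))$ can be solved degree by degree in either algebra, starting with:
\begin{equation}\label{first}
\left\{\begin{array}{rcl}
a_1&=&\bullet,\\
a_2&=&p_1\,\ell_2,\\
a_3&=&p_1^2\,\ell_3+p_2\,c.
\end{array}\right.
\end{equation}
Here $\bullet=B^+(1)$, $\ell_2=B^+(\bullet)$, $\ell_3=B^+(\ell_2)$ and $c=B^+(\bullet\bullet)$ are
the trees with at most three vertices. Foissy \cite{F08} proved that the $a_n$'s generate a Hopf
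subalgebra exactly when $(1-\alpha\beta h)P'=\alpha P$ for some scalars $\alpha,\beta$.

In \cite{F08}, the two directions use different tools. For necessity, an operator on the completion
of $\HC$ is inverted, which produces a sequence of proportionality constants; these are computed
in two ways. This step is shorter in \cite[proposition 6 and lemma 8]{F14}, where the constants are
evaluated by adding a leaf to every ladder and to every corolla. For sufficiency, \cite{F08} reduces to
$\alpha=1$, counts graftings in the dual of $\HN$, and sums the result with a multivariate binomial
identity. Later treatments of sufficiency take place in the commutative setting. They use pre-Lie
algebras \cite{F14,F15}, or a general criterion for subalgebras generated by linear combinations of
trees \cite[lemma 15]{F09}. Equations given by powers, such as $X=1+B^+(X^p)$, are also treated
by Bergbauer and Kreimer \cite{BK}, from whom comes the idea of computing the coproduct of
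a solution recursively with the cocycle identity; by Hoffman \cite{Hoffman}, by counting planar
trees; and by Olson-Harris and Yeats \cite{OY}, in connection with the Riordan group.\\

We deduce the whole theorem, planar case included, from one identity which holds for every $P$:
$$\Delta(X)=X\otimes 1+\sum_{t\text{ planar tree}}P_t(X)\otimes t,
\qquad P_t=\prod_{s\text{ vertex of }t}\frac{P^{(f(s))}}{f(s)!},$$
where $f(s)$ is the number of children of $s$. It takes a few lines to prove. Then:
\begin{enumerate}
\item If the subalgebra is Hopf, the terms $t=\ell_2,\ell_3,c$ show that either $P=1$ or $P/P'$
is affine.
\item If $(1-\alpha\beta h)P'=\alpha P$, then $P_t$ depends, up to a scalar, only on the numbers of
vertices and edges of $t$. So the right-hand factors regroup into the $a_n$'s.
\end{enumerate}
We need no dual or pre-Lie structure, no enumeration of cuts or graftings, and no auxiliary
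sequence of constants. The second step covers all $(\alpha,\beta)$ at once.

The identity has well-known relatives, and we do not claim the idea behind it. Up to factorials, the
$P_t$'s are Butcher's elementary differentials in dimension one, and the commutative form of the identity
is essentially the composition law of B-series \cite{Butcher,Brouder}. A formula of the same kind for
operadic trees is proved in \cite{GKT}, and is related to Dyson-Schwinger equations in \cite{Kock}.
See also \cite[section 3.5]{F25}, where the equation is refined by one indeterminate for each value
of $f(s)$. Our contribution is the observation that this identity, proved directly for planar trees,
gives both halves of the classification.\\

Section 1 fixes the definitions. Section 2 states Foissy's theorem (theorem \ref{main}) and proves the
identity (proposition \ref{key}). Necessity is proved in section 3, and sufficiency in section 4.
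Nothing is taken from the literature except the construction of $\HC$ and $\HN$.\\

{\bf Notations.}
\begin{enumerate}
\item We work over a field $K$ of characteristic zero.
\item Throughout, $P=\sum_{k\geq 0}p_kh^k\in K[[h]]$, with $p_0=1$.
\end{enumerate}

\section{Preliminaries}

\subsection{Completions and fixed points}

The completion of a graded algebra $R=\bigoplus_{n\geq 0}R_n$ is
$\overline{R}=\prod_{n\geq 0}R_n$, and we write $\overline{R}_+=\prod_{n\geq 1}R_n$.
Homogeneous linear maps extend to completions componentwise. Tensor products are graded by
the total degree.

For $x\in\overline{R}_+$, the substitution $Q\mapsto Q(x)$ is an algebra morphism from $K[[h]]$
to $\overline{R}$; it is compatible with morphisms of graded algebras. If $x,y\in\overline{R}_+$
commute, expanding each $(x+y)^n$ gives Taylor's formula:
\begin{equation}\label{taylor}
P(x+y)=\sum_{k\geq 0}\frac{P^{(k)}(x)}{k!}\,y^k.
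\end{equation}

\begin{lemma}\label{fix}
Let $L:R\longrightarrow R$ be linear and homogeneous of degree $1$, and let $x\in\overline{R}_+$.
The equation $z=x+L(P(z))$ has exactly one solution $z\in\overline{R}_+$.
\end{lemma}

{\bf Proof.} The right-hand side lies in $\overline{R}_+$, and its component of degree $n$ involves
only the components of $z$ of degree $<n$. So the equation is a recursive definition of $z$. $\Box$

\subsection{The two Hopf algebras of trees}

Let $\TT$ be the set of planar rooted trees. The {\it weight} $|t|$ of a tree is its number of vertices,
and the {\it fertility} $f(s)$ of a vertex is its number of children. The algebra $\HN$ is the free
associative algebra on $\TT$, graded by the weight. The linear map $B^+$ sends a word $t_1\ldots t_k$
to the tree whose root carries the subtrees $t_1,\ldots,t_k$, in this order. Thus every $t\in\TT$ is of
the form $B^+(t_1\ldots t_k)$, $k\geq 0$, in exactly one way.

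The coproduct, usually described by admissible cuts, is the algebra morphism determined by the
cocycle identity:
\begin{equation}\label{cocycle}
\Delta(B^+(a))=B^+(a)\otimes 1+(\Id\otimes B^+)(\Delta(a)).
\end{equation}
It makes $\HN$ a graded connected Hopf algebra \cite{F02,Holtkamp}, whose counit $\varepsilon$ is the
projection on degree $0$. The same construction with non planar trees and commuting products gives
$\HC$ \cite{CK}. Forgetting the planar structure is a morphism of graded Hopf algebras
$\varpi:\HN\longrightarrow\HC$, which commutes with $B^+$.

In both cases, a graded subalgebra $\A$ is a Hopf subalgebra as soon as
$\Delta(\A)\subseteq\A\otimes\A$. Indeed, the recursion $S(a)=-a-\sum S(a')a''$, taken over the
reduced coproduct, then shows that $\A$ is stable under the antipode.

\section{The Dyson-Schwinger equation of a formal series}

\subsection{The solution and its subalgebras}

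By lemma \ref{fix} with $x=0$, the equation $X=B^+(P(X))$ has one solution
$\X=\sum_{n\geq 1}\ba_n$ in $\overline{\HN}$ and one solution $X=\sum_{n\geq 1}a_n$ in
$\overline{\HC}$, where $\ba_n$ and $a_n$ have degree $n$. The first terms are given by
(\ref{first}). By uniqueness, $\varpi(\X)=X$.

\begin{defi}
\textnormal{We write $\A_{N,P}\subseteq\HN$ for the subalgebra generated by the $\ba_n$'s, and
$\A_P=\varpi(\A_{N,P})\subseteq\HC$ for the one generated by the $a_n$'s.}
\end{defi}

\subsection{Statement of the theorem}

\begin{theo}[Foissy \cite{F08}]\label{main}
For any $P\in K[[h]]$ with $P(0)=1$, these four conditions are equivalent:
\begin{enumerate}
\item The subalgebra $\A_{N,P}$ of $\HN$ is Hopf.
\item The subalgebra $\A_P$ of $\HC$ is Hopf.
\item For some $(\alpha,\beta)\in K^2$, $(1-\alpha\beta h)P'=\alpha P$.
\item For some $(\alpha,\beta)\in K^2$:
$$P=\left\{\begin{array}{ll}
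1&\mbox{if }\alpha=0,\\
e^{\alpha h}&\mbox{if }\beta=0,\\
(1-\alpha\beta h)^{-1/\beta}&\mbox{if }\alpha\beta\neq 0.
\end{array}\right.$$
\end{enumerate}
\end{theo}

The equation in 3 says that $(n+1)p_{n+1}=\alpha(1+n\beta)p_n$ for all $n\geq 0$, so it has exactly
one solution with $p_0=1$. Differentiating the series in 4 shows that it is this solution. Hence
$3\Longleftrightarrow 4$. Applying $\varpi$ gives $1\Longrightarrow 2$. We are left with
$2\Longrightarrow 3$ and $3\Longrightarrow 1$.

\subsection{The coproduct of the solution}

\begin{defi}
\textnormal{For $t\in\TT$, let
$\displaystyle P_t=\prod_{s\text{ vertex of }t}\frac{P^{(f(s))}}{f(s)!}\in K[[h]]$.}
\end{defi}

{\bf Examples.}
\begin{equation}\label{examples}
P_\bullet=P,\qquad P_{\ell_2}=PP',\qquad P_{\ell_3}=P(P')^2,\qquad P_c=\tfrac{1}{2}P^2P''.
\end{equation}

\begin{prop}\label{key}
For every $P$:
\begin{eqnarray}
\label{coproduct}\Delta(\X)&=&\X\otimes 1+\sum_{t\in\TT}P_t(\X)\otimes t,\\
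\label{solution}\X&=&\sum_{t\in\TT}P_t(0)\,t.
\end{eqnarray}
\end{prop}

{\bf Proof.} In the completion of $\HN\otimes\HN$, consider:
$$x=\X\otimes 1,\qquad y=\sum_{t\in\TT}P_t(\X)\otimes t,\qquad L=\Id\otimes B^+.$$
Applying (\ref{cocycle}) to $\X=B^+(P(\X))$ shows that $\Delta(\X)$ is a solution of $z=x+L(P(z))$.

Now $\X$ commutes with every series in $\X$, so $x$ commutes with $y$. By (\ref{taylor}):
$$L(P(x+y))=\sum_{k\geq 0}\;\sum_{t_1,\ldots,t_k\in\TT}
\left(\frac{P^{(k)}}{k!}P_{t_1}\ldots P_{t_k}\right)(\X)\otimes B^+(t_1\ldots t_k)=y,$$
since each tree $t=B^+(t_1\ldots t_k)$ occurs once, and the series in parentheses is $P_t$.
So $x+y$ is a solution of the same equation, and $\Delta(\X)=x+y$ by lemma \ref{fix}.
This is (\ref{coproduct}). Applying $\varepsilon\otimes\Id$ to it gives (\ref{solution}). $\Box$

\section{Which series can give a Hopf subalgebra?}

{\bf Proof of $2\Longrightarrow 3$.} For a tree $t$, let $t^*$ be the linear form on $\HC$ which
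extracts the coefficient of $t$ in the basis of forests. We choose:
$$\varphi=\left\{\begin{array}{ll}
\ell_2^*&\mbox{if }p_1=0,\\
p_1^2\,c^*-p_2\,\ell_3^*&\mbox{if }p_1\neq 0.
\end{array}\right.$$
This form vanishes on $1$, on products of two elements of positive degree, and, by (\ref{first}),
on every $a_n$. So it vanishes on $\A_P$. As $\Delta(a_n)\in\A_P\otimes\A_P$ for all $n$,
the image of (\ref{coproduct}) under $\varpi\otimes\varpi$ gives:
$$0=(\Id\otimes\varphi)(\Delta(X))=Q(X),\qquad\mbox{where }
Q=\sum_{t\in\TT}\varphi(\varpi(t))\,P_t.$$
Then $Q=0$, because a lowest non zero term $qh^j$ of $Q$ would give $Q(X)$ the component
$q\,\bullet^j\neq 0$ in degree $j$. Each of $\ell_2$, $\ell_3$, $c$ has a single planar structure,
so $Q$ can be read from (\ref{examples}).
\begin{enumerate}
\item If $p_1=0$, we get $PP'=0$. So $P'=0$, and 3 holds with $\alpha=\beta=0$.
\item If $p_1\neq 0$, we get $\frac{1}{2}p_1^2P^2P''=p_2P(P')^2$. Both $P$ and $P'$ are invertible, so:
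$$\left(\frac{P}{P'}\right)'=1-\frac{PP''}{(P')^2}=1-\frac{2p_2}{p_1^2}.$$
Call this constant $-\beta$, and let $\alpha=p_1$. Then $P/P'=1/\alpha-\beta h$, which is 3. $\Box$
\end{enumerate}

\section{Do all these series give a Hopf subalgebra?}

{\bf Proof of $3\Longrightarrow 1$.} Let $U=(1-\alpha\beta h)^{-1}$. Then $P'=\alpha PU$ and
$U'=\alpha\beta U^2$, so:
$$(PU^k)'=\alpha(1+k\beta)\,PU^{k+1}.$$
Hence $P^{(k)}$ is a scalar multiple of $PU^k$ for all $k\geq 0$. A tree $t$ of weight $n$ has $n$
vertices, whose fertilities add up to its number of edges, $n-1$. So $P_t$ is a scalar multiple of
$P^nU^{n-1}$, and the scalar is found by setting $h=0$:
$$P_t=P_t(0)\,P^nU^{n-1}.$$
By (\ref{solution}), $\sum_{|t|=n}P_t(0)\,t=\ba_n$. Therefore (\ref{coproduct}) becomes:
\begin{equation}\label{closed}
\Delta(\X)=\X\otimes 1+\sum_{n\geq 1}P(\X)^n(1-\alpha\beta\X)^{1-n}\otimes\ba_n.
\end{equation}
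The homogeneous components of any series in $\X$ belong to $\A_{N,P}$. So the component of degree
$m$ of (\ref{closed}) shows that $\Delta(\ba_m)\in\A_{N,P}\otimes\A_{N,P}$. As $\Delta$ is
multiplicative, $\A_{N,P}$ is a Hopf subalgebra. $\Box$\\

This completes the proof of theorem \ref{main}.\\

{\bf Remark.} For $\alpha=1$ and $\beta\neq 0$, the factor in front of $\ba_n$ in (\ref{closed}) is
$(1-\beta\X)^{1-n(1+1/\beta)}$. We thus recover the coproduct formula of \cite[section 4.3]{F08},
on which the comparison with the Fa\`a di Bruno Hopf algebra made there is based.

\begin{thebibliography}{99}

\bibitem{BK} C. Bergbauer and D. Kreimer, \emph{Hopf algebras in renormalization theory: locality
and Dyson-Schwinger equations from Hochschild cohomology}, IRMA Lect. Math. Theor. Phys., vol. 10,
Eur. Math. Soc., 2006; arXiv:hep-th/0506190.

\bibitem{Brouder} Ch. Brouder, \emph{Runge-Kutta methods and renormalization},
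Eur. Phys. J. C \textbf{12} (2000), 521--534.

\bibitem{Butcher} J. C. Butcher, \emph{An algebraic theory of integration methods},
Math. Comp. \textbf{26} (1972), 79--106.

\bibitem{CK} A. Connes and D. Kreimer, \emph{Hopf algebras, renormalization and noncommutative
geometry}, Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{F02} L. Foissy, \emph{Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es, I},
Bull. Sci. Math. \textbf{126} (2002), 193--239.

\bibitem{F08} L. Foissy, \emph{Fa\`a di Bruno subalgebras of the Hopf algebra of planar trees from
combinatorial Dyson-Schwinger equations}, Adv. Math. \textbf{218} (2008), 136--162; arXiv:0707.1204.

\bibitem{F09} L. Foissy, \emph{Systems of Dyson-Schwinger equations}, arXiv:0909.0358.

\bibitem{F14} L. Foissy, \emph{General Dyson-Schwinger equations and systems}, arXiv:1112.2606.

\bibitem{F15} L. Foissy, \emph{Pre-Lie algebras and systems of Dyson-Schwinger equations},
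IRMA Lect. Math. Theor. Phys., vol. 21, Eur. Math. Soc., 2015.

\bibitem{F25} L. Foissy, \emph{Operads and bialgebras of multi-indices, and Novikov algebras},
arXiv:2510.18432.

\bibitem{GKT} I. G\'alvez-Carrillo, J. Kock and A. Tonks, \emph{Groupoids and Fa\`a di Bruno formulae
for Green functions in bialgebras of trees}, Adv. Math. \textbf{254} (2014), 79--117.

\bibitem{Hoffman} M. E. Hoffman, \emph{(Non)commutative Hopf algebras of trees and (quasi)symmetric
functions}, arXiv:0710.3739.

\bibitem{Holtkamp} R. Holtkamp, \emph{Comparison of Hopf algebras on trees},
Arch. Math. (Basel) \textbf{80} (2003), 368--383.

\bibitem{Kock} J. Kock, \emph{Polynomial functors and combinatorial Dyson-Schwinger equations},
arXiv:1512.03027.

\bibitem{OY} N. Olson-Harris and K. Yeats, \emph{The algebraic structure of Dyson-Schwinger equations
with multiple insertion places}, arXiv:2501.12350.

\end{thebibliography}

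\end{document}
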